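# Strong Call-by-Value is Sub-Bilinear, Implicitly

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number $m$ of β-steps of strong call-by-value evaluation is a reasonable time cost model. The best known implementation, due to Accattoli, Condoluci, and Sacerdoti Coen, evaluates a term $t$ in bilinear time $O((1+m)|t|)$.

Here we lower the bound to $O(|t|+m\sqrt{|t|})$. Our machine returns the normal form as an implicit graph that can be navigated in constant time per move. It can also write that graph down, in time linear in the sum of $|t|$, $m$, and the size of the graph. For explicit results, the bilinear bound is optimal in the worst case. For arbitrary algorithms, the exponent $1/2$ is optimal unless acceptance by dense nondeterministic automata can be decided in truly subcubic time. Conversely, a truly subcubic algorithm for online matrix-vector multiplication would lower the exponent.

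## I. Introduction

The number of β-steps is the natural measure of time in the λ-calculus, although a single step may copy a large subterm many times. The measure is *reasonable* for a strategy when the strategy can be implemented on a random access machine (RAM) with polynomial overhead, the result being returned with sharing. This is known for the main *strong* strategies, which evaluate under abstractions: see [3] for call-by-name, and [2] and [8] for call-by-value (CbV). It remains to understand how small the overhead can be.

*The Bilinear Bound.* The strong crumbling abstract machine (SCAM) of Accattoli, Condoluci, and Sacerdoti Coen [2] evaluates $t$ in time $O((1+m)|t|)$, where $m$ is the number of β-steps of the external strategy of Strong CbV. It is also *implosive*: it evaluates under a shared abstraction only once, and so it may perform far fewer than $m$ steps.

*The Price of Inert Code.* In the weak evaluation of a closed term, every application that is reached ends up as a β-step, unless evaluation diverges first. In strong evaluation, an application headed by a variable may never fire. A machine that goes through the body of a function at each call may then pay $|t|$ for one step. The ideal bound would be the linear one, $O(|t|+m)$, and this paper studies how close to it one can get.

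### A. Contributions of the Paper

We introduce the *skipping machine*. It halts exactly on the normalizing terms, after a number $b\le m$ of β-steps of its own (Theorem VI.5). It is implosive, since $b$ can be logarithmic in $m$ (Proposition VI.6). We prove the following bounds.

1. *Square-root overhead.* The machine runs in time $O(|t|+b\sqrt{|t|})$, and returns a graph of the normal form that can be navigated in constant time per move (Theorem VII.2).
2. *Linear overhead, up to the output.* It can also produce the graph explicitly, in time $O(|t|+b+k)$, where $k$ is the size of the graph (Theorem VII.3). In particular, terms with small normal forms are evaluated in time $O(|t|+m)$.
3. *Lower bounds.* Explicit results require time $\Omega(m|t|)$ in the worst case (Proposition III.1). Under the dense NFA Acceptance hypothesis, no algorithm runs in time $O((|t|+m)|t|^{\gamma})$ with $\gamma<1/2$, even if it produces no output (Corollary VIII.2).
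4. *A converse.* If online matrix-vector multiplication has a truly subcubic algorithm, then some $\gamma<1/2$ is achievable (Theorem VIII.3).

### B. Motivations

Reasonability only preserves polynomial time. To transfer finer bounds, such as linear or quadratic time, from the λ-calculus to RAMs, one needs to know what a β-step costs. Our results separate three sources of cost. Performing a step takes constant time. Writing down its contribution to the result may take time $|t|$. Finding the next step takes amortized time $O(\sqrt{|t|})$.

*What Is Not Proved.* The optimality of the exponent $1/2$ is conditional. By the fourth result, an unconditional proof would also establish the online matrix-vector conjecture for deterministic algorithms. The matching bound covers $m$ up to $|t|^{3/2}$, and we leave larger $m$ open. The count $b$ is designed to be the number of β-transitions of the SCAM, but we neither prove nor use this identity: our comparisons are in terms of $m$. We do not study space or convertibility.

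### C. Related Work

*About Abstract Machines.* Going under abstractions by iterating an open evaluator is the method of Grégoire and Leroy [12]. Evaluating each shared abstraction once comes from [2] and [8], and the latter does it with closures and caches, as we do. The strong call-by-need machine of Biernacka, Charatonik, and Drab [9] is bilinear too. For weak evaluation of closed terms, Accattoli and Barras [1] reduced the dependency on $|t|$ to a logarithm by using local environments. We know of no earlier sub-bilinear bound for strong evaluation. The new ingredient is that inert code is never visited.

*About Data Structures.* We use the set union algorithm of Gabow and Tarjan [11] and the level ancestor structure of Alstrup and Holm [7]. Cutting an array into blocks is folklore. The split into heavy and light items in Theorem VIII.3 is in the style of [6].

*About Lower Bounds.* The NFA Acceptance hypothesis is due to Bringmann, Grønlund, Künnemann, and Larsen [10]. They show that it implies the online matrix-vector conjecture of [13]. Other hypotheses of this kind have recently been refuted [5], so we state our results as reductions, which hold in any case.

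*Proofs.* All proofs are in the Technical Appendix.

## II. The Calculus and the External Strategy

We use the value substitution calculus [4], as presented in [2]. Terms are taken up to α-equivalence, and $t[x\leftarrow u]$ is an explicit substitution (ES) binding $x$ in $t$. A *λ-term* is a term without ES.

$$
\begin{array}{ll}
\text{Terms} & t,u ::= x\mid \lambda x.t\mid tu\mid t[x\leftarrow u]\\
\text{Values} & v ::= \lambda x.t\\
\text{Rigid terms} & r ::= x\mid rt\mid r[x\leftarrow r']\\
\text{Substitution contexts} & L ::= \langle\cdot\rangle\mid L[x\leftarrow t]\\
\text{Open contexts} & O ::= \langle\cdot\rangle\mid Ot\mid tO\mid O[x\leftarrow t]\mid t[x\leftarrow O]\\
\text{External contexts} & E ::= \langle\cdot\rangle\mid \lambda x.E\mid t[x\leftarrow R]\mid E[x\leftarrow r]\mid R\\
\text{Rigid contexts} & R ::= rE\mid Rt\mid R[x\leftarrow r]\mid r[x\leftarrow R]
\end{array}
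$$

The multiplicative and exponential rules are

$$
L\langle\lambda x.t\rangle u\mapsto_{\mathsf m}L\langle t[x\leftarrow u]\rangle,
\qquad
t[x\leftarrow L\langle v\rangle]\mapsto_{\mathsf e}L\langle t\{x\leftarrow v\}\rangle .
$$

Open reduction $\to_{\mathsf o}$ is their closure under open contexts. The *external strategy* $\to_{\mathsf x}$ is the closure of $\to_{\mathsf o}$ under external contexts. A term is *normal* if it contains no redex. The $\mathsf m$-steps play the role of β-steps.

**Proposition II.1** (Properties of the strategy, [2, Sect. III]). *The strategy $\to_{\mathsf x}$ has the diamond property, and its normal forms are the normal terms. All its evaluations from a term to normal form have the same number of $\mathsf m$-steps.*

We say that $t$ *normalizes* if $\to_{\mathsf x}$ reaches a normal form $\mathrm{nf}(t)$, and we write $m$ or $m(t)$ for that number of steps. Every evaluation from a normalizing term extends to one reaching $\mathrm{nf}(t)$, so it has at most $m(t)$ multiplicative steps.

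**Lemma II.2** (Lifting). *The following operations preserve the kind of a step.*

1. *Open steps are closed under open contexts, and external steps under external contexts.*
2. *If $r$ is rigid and $r\to_{\mathsf x}r'$, then $r'$ is rigid, $ru\to_{\mathsf x}r'u$, and $u[x\leftarrow r]\to_{\mathsf x}u[x\leftarrow r']$.*

*The Model.* We work on a unit-cost word RAM whose words are long enough to address the memory in use. The input is the syntax tree of a λ-term, with bound occurrences pointing to their binders. Its size $|t|$ is the number of nodes.

## III. A Taste of Skipping

Consider, for $1\le j\le n$, the terms

$$
f=\lambda x.\underbrace{z(z(\cdots(z}_{n}\,x))),\qquad
T=\lambda g.\lambda x.g(gx),\qquad
u_{n,j}=\underbrace{T(T(\cdots(T}_{j}\,f)))\,w .
$$

The *unsharing* of a term is obtained by turning all its ES into meta-level substitutions.

**Proposition III.1** (Explicit results are bilinear). *The term $u_{n,j}$ has size $\Theta(n)$, and $m(u_{n,j})=j+2^{j+1}-1$. The unsharing of its normal form is $z$ applied $n2^j$ times to $w$. Every acyclic term graph, or term with ES, that represents this unsharing has size $\Omega(m(u_{n,j})\cdot|u_{n,j}|)$.*

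So no machine that writes its result with subterm sharing improves on [2] in the worst case. Yet each call to $f$ can be recorded in constant space, by a pointer to its body and the value of $x$. Nothing in that body needs to be looked at.

In general a body contains a few redexes among much inert code, and which applications are redexes depends on the environment. Our machine jumps from one such place to the next. It records the result as the original code together with a few *patches*.

## IV. Code, Environments, and Read-Back

*Positions.* Fix a λ-term $t$ of size $n$, whose bound variables are distinct from each other and from the free ones. Number its nodes $1,\dots,n$ in preorder. The subterm $t_p$ at position $p$ occupies an interval $[p,\bar p]$.

An abstraction at $p$ binds $x_p$ and has its body at $p+1$. An application at $p$ has its children at $p+1$ and $\mathrm{arg}(p)$. The *head* of $p$ is the first position $h\ge p$ that is not an application, so that

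$$t_p=t_h\,t_{\mathrm{arg}(h-1)}\cdots t_{\mathrm{arg}(p)}.$$

A position is *proper* if it is not the left child of an application.

*Environments.* A *name* is a variable of the calculus. An *environment* $e$ maps every variable of $t$ to a name or to a closure. A *closure* is a record $(s,e')$ where $t_s$ is an abstraction. It is initially *unopened*. The initial environment $e_0$ maps each variable to itself, and all others are built by two persistent operations:

- the *update* $e[x\mapsto a]$;
- the *refresh* of $e$ at $p$, which maps each variable bound in $t_p$ to its own new name, and agrees with $e$ elsewhere.

The term $[\![p,e]\!]$ is $t_p$ with each free variable $x$ replaced, without capture, by $[\![e(x)]\!]$. Here $[\![y]\!]=y$ for a name and $[\![(s,e')]\!]=[\![s,e']\!]$ for a closure. Refreshing at $p$ does not change $[\![p,e]\!]$.

*Results and Frames.* A *result* $\rho=(S,a)$ consists of a closure or frame $a$ and a list $S$ of *entries* $[y\leftarrow\rho']$, written innermost first. The second component of each $\rho'$ is a frame.

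A *frame* $F=(p,e,\pi)$ consists of a position, an environment, and a partial map $\pi$ from positions to results, its *patches*. The instruction `Frame(p,e)` creates a frame with root $p$, the refresh of $e$ at $p$, and no patches. A frame may receive at creation one special patch, its *seed*, at a position $q$ with $p<q\le\mathrm{head}(p)$.

*Two Read-Backs.* The first read-back describes an object before strong evaluation. If $S=[y_1\leftarrow\rho_1]\cdots[y_l\leftarrow\rho_l]$, then

$$[\![(S,a)]\!]=[\![a]\!][y_1\leftarrow[\![\rho_1]\!]]\cdots[y_l\leftarrow[\![\rho_l]\!]].$$

A frame without a seed denotes $[\![F]\!]=[\![p,e]\!]$. A frame with a seed at $q$ denotes

$$[\![F]\!]=[\![\pi(q)]\!]\ [\![\mathrm{arg}(q-1),e]\!]\cdots[\![\mathrm{arg}(p),e]\!].$$

The second read-back, $\mathrm{out}$, describes an object after strong evaluation. On results it is given by the same formula, with $\mathrm{out}$ in place of $[\![\cdot]\!]$. An opened closure $c$ points to a frame $F_c$, and $\mathrm{out}(c)=\mathrm{out}(F_c)$. On names, $\mathrm{out}(y)=y$. Finally $\mathrm{out}(F)=\mathrm{out}(F,p)$, where

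$$
\mathrm{out}(F,s)=
\begin{cases}
\mathrm{out}(\pi(s)) & \text{if $s$ is patched; otherwise:}\\
\mathrm{out}(e(x)) & \text{if } t_s=x,\\
\lambda e(x_s).\,\mathrm{out}(F,s+1) & \text{if $t_s$ is an abstraction,}\\
\mathrm{out}(F,s+1)\ \mathrm{out}(F,\mathrm{arg}(s)) & \text{if $t_s$ is an application.}
\end{cases}
$$

## V. The Skipping Machine

We present the machine as three recursive procedures.

*The Open Phase.* `Eval` starts from the head of a term and consumes arguments as long as it holds a closure. Once the term is known to be rigid, the remaining arguments are left untouched in a frame.

```
Eval(p, e):
  h := head(p)
  if t_h is a variable and e(t_h) is a name:
      return (ε, Frame(p, e))
  a := e(t_h) if t_h is a variable, else a new closure (h, e)
  S := ε;  q := h
  while q > p and a is a closure (s, e'):            // a round
      q := q − 1;  y := a new name
      (S1, a1) := Eval(arg(q), e)
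      if a1 is a closure:
          (S2, a) := Eval(s+1, e'[x_s ↦ a1]);  S := S2 · S1 · S
      else:
          (S2, a) := Eval(s+1, e'[x_s ↦ y]);   S := S2 · [y ← (S1, a1)] · S
  if q = p: return (S, a)
  F := Frame(p, e), with seed (S, a) at position q
  return (ε, F)
```

An iteration of the loop is a *round*. Rounds are the β-steps of the machine, and $b$ is their total number.

*Active Positions.* A proper position $s$ is *active* for $e$ in two cases:

- *Call*: $t_s$ is an application whose head is an abstraction, or a variable that $e$ maps to a closure.
- *Use*: $t_s$ is a variable that $e$ maps to a currently unopened closure.

The query `Next(e,i,j)` returns the first position of $[i,j]$ that is active for $e$, if there is one.

*The Strong Phase.* The other two procedures normalize results and frames.

```
Finish(S, a):
  for each entry [y ← ρ] of S: Finish(ρ)
  if a is a frame: Scan(a)
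  else if a is an unopened closure (s, e):
      declare a opened;  F_a := Frame(s, e);  Scan(F_a)

Scan(F = (p, e, π)):
  i := p
  if F has a seed at q:  Finish(π(q));  i := q̄ + 1
  while s := Next(e, i, p̄) exists:
      π(s) := Eval(s, e);  Finish(π(s));  i := s̄ + 1
```

The *run* on $t$ computes $\rho_0:=$ `Eval(1,e₀)`, calls `Finish(ρ₀)`, and returns $\rho_0$.

**Lemma V.1** (Scope invariant). *Whenever `Eval(p,e)` is called, or a closure or frame with root $p$ and environment $e$ is created, the variables that $e$ maps to closures are bound strictly above $p$. Consequently, no update or refresh overwrites a closure.*

## VI. The Implementation Theorem

To handle divergence, the lemmas also speak of calls that have not returned. The rounds of a call include those of its nested calls.

**Lemma VI.1** (Open projection). *If a call `Eval(p,e)` has started $j$ rounds so far, some open evaluation from $[\![p,e]\!]$ has $j$ multiplicative steps. If the call has returned $\rho$, this evaluation can be chosen to end in $[\![\rho]\!]$. The frames created by `Eval` and the contents of entries denote rigid terms.*

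Reusing an opened closure is sound only if its evaluation is over. The next lemma guarantees this.

**Lemma VI.2** (No re-entry). *While `Scan(F_c)` is in progress, $c$ is neither the second component of a result passed to `Finish` nor in the range of the environment of a frame scanned within that call.*

**Lemma VI.3** (Strong projection). *Let $X$ be the argument of a call to `Finish` or `Scan` that has started $j$ rounds so far. Some external evaluation from $[\![X]\!]$ has at least $j$ multiplicative steps. If the call has returned, then $\mathrm{out}(X)$ is defined and normal, and this evaluation can be chosen to end in it.*

The point of skipping is that the size of $t$ does not appear in the following bound.

**Lemma VI.4** (Few operations). *When the run has started $j$ rounds, it has made $O(1+j)$ procedure calls, queries, updates, refreshes, and patches.*

**Theorem VI.5** (Implementation). *The run on $t$ halts if and only if $t$ normalizes. In that case $\mathrm{out}(\rho_0)=\mathrm{nf}(t)$ and $b\le m(t)$.*

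The inequality can be far from tight. Let $P=\lambda x.\lambda y.yxx$, $w_1=P(\lambda z.z)$, and $w_{i+1}=P(\lambda z.w_i)$. This is the implosive family of [2, Sect. XII], where it is shown that $m(w_i)=2^i-1$.

**Proposition VI.6** (Implosion). *The run on $w_i$ has $b=i$.*

## VII. Complexity Analysis

*The Result Graph.* The equations for $\mathrm{out}$ describe an acyclic graph that unfolds to $\mathrm{nf}(t)$. Its nodes are those reachable from $\rho_0$ among the following:

- the entries, which are the ES nodes;
- the pairs $(F,s)$ such that $s$ is neither patched nor a variable mapped to a closure.

Let $k$ be the number of nodes. Then $k\le|\mathrm{nf}(t)|$, and $k=O((1+b)n)$ by Lemma VI.4.

We need two published data structures.

**Proposition VII.1** (Growing trees). *Consider a rooted tree that starts as a single node. For each of the following sets of operations, any sequence of $K$ operations can be executed online in time $O(K)$.*

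1. *Add a marked leaf; unmark a node other than the root; find the nearest marked ancestor of a node, itself included. The root is always marked. This is incremental tree set union [11].*
2. *Add a leaf; find the ancestor of a node at a given depth [7].*

No bound on $K$ is needed in advance, since one can double a guess and replay the operations.

*Implicit Results.* Cut the code into about $\sqrt n$ blocks of about $\sqrt n$ positions. Each environment knows which blocks contain an active position, so a query inspects at most two blocks. The difficulty is that opening a closure deactivates positions in many environments at once. The first structure above handles this.

**Theorem VII.2** (Square-root overhead). *On a normalizing term $t$, the run can be implemented in time*

$$O\big(|t|+b\sqrt{|t|}\big)\subseteq O\big(|t|+m\sqrt{|t|}\big).$$

*Afterwards, each node of the result graph is described by $O(1)$ words. The root, and the label and children of any node, are computed in worst-case constant time.*

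*Explicit Results.* If the graph has to be written down, we can afford to walk through it instead of jumping. Only the look-ups need care.

**Theorem VII.3** (Linear overhead up to the output). *On a normalizing term $t$, the result graph can be built explicitly in time*

$$O(|t|+b+k)\subseteq O(|t|+m+|\mathrm{nf}(t)|).$$

Since $k=O((1+b)|t|)$, this bound is never worse than bilinear.

## VIII. Automata at Work

Call *evaluator* any deterministic RAM algorithm that halts exactly on the normalizing λ-terms. It need not produce an output.

*From Automata to Terms.* Take a nondeterministic automaton over $\{0,1\}$ with states $1,\dots,V$, initial state $1$, and transition function $\delta$. Take also a word $\sigma_1\cdots\sigma_\ell$. With $\Omega=(\lambda x.xx)(\lambda x.xx)$, define

$$
\begin{aligned}
A_{\sigma,i}&=\lambda w.\,w\,x_{j_1}\cdots x_{j_l}\qquad\text{where }\delta(i,\sigma)=\{j_1,\dots,j_l\},\\
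T_\sigma&=\lambda g.\lambda x_1\dots\lambda x_V.\ g\,A_{\sigma,1}\cdots A_{\sigma,V},\\
K_0&=\lambda x_1\dots\lambda x_V.\,x_1,\\
B_i&=\lambda w.\Omega\ \text{ if $i$ is accepting, and }\ \lambda w.w\ \text{ otherwise},\\
t&=\big(\lambda f_0.\lambda f_1.\ f_{\sigma_\ell}(\cdots(f_{\sigma_1}K_0)\cdots)\,B_1\cdots B_V\big)\,T_0\,T_1 .
\end{aligned}
$$

Each letter costs $V+1$ steps, but it lays out up to $V^2$ edges of the graph of runs of the automaton. Deciding whether the resulting value is normal amounts to searching that graph.

**Theorem VIII.1** (Acceptance is divergence). *The closed term $t$ is built in time $O(V^2+\ell)$. If the word is accepted, $t$ does not normalize. Otherwise it normalizes, and $m(t)=2+\ell+(\ell+1)V$.*

The *dense NFA Acceptance hypothesis* [10] says that, for all $\beta,\varepsilon>0$, acceptance cannot be decided in time $O((V^2\ell)^{1-\varepsilon})$ for automata with $\Theta(V^2)$ transitions and words of length $\ell=\Theta(V^\beta)$. The restriction to two letters is equivalent to the general form [10, Sect. 2].

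**Corollary VIII.2** (The exponent is conditionally optimal).

1. *An evaluator running in time $O((|t|+m)|t|^\gamma)$ on normalizing terms decides acceptance for $\ell=O(V)$ in time $O(V^{2+2\gamma})$.*
2. *Under the hypothesis, for every $\mu\in(1/2,3/2]$ and $\varepsilon>0$, no evaluator runs in time $O((m\sqrt{|t|})^{1-\varepsilon})$ on the normalizing terms with $m=\Theta(|t|^\mu)$.*

For $m\le\sqrt{|t|}$, the bound of Theorem VII.2 is linear in the input. Ruling out linear overhead takes much less than the full hypothesis: by the reduction of [14], $\gamma=0$ would detect triangles in $V$-vertex graphs in time $O(V^2)$. Leftmost-outermost β-reduction takes the same number of steps on our terms, so the corollary also applies to strong call-by-name.

*From Matrices to Evaluators.* In *online matrix-vector multiplication* (OMv) one is given an $N\times N$ Boolean matrix and then $N$ vectors. Each Boolean product must be returned before the next vector arrives. It is conjectured that this takes total time $N^{3-o(1)}$ [13].

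**Theorem VIII.3** (Converse). *If OMv has a deterministic algorithm with total time $O(N^{3-\varepsilon})$, where $0<\varepsilon\le1$, then some evaluator runs on normalizing terms in time*

$$O\big((|t|+m)\,|t|^{\gamma}\log|t|\big),\qquad \gamma=\frac{2-\varepsilon}{4-\varepsilon}<\frac12 .$$

## References

[1] B. Accattoli, B. Barras. Environments and the complexity of abstract machines. PPDP 2017.

[2] B. Accattoli, A. Condoluci, C. Sacerdoti Coen. Strong call-by-value is reasonable, implosively. LICS 2021. arXiv:2102.06928.

[3] B. Accattoli, U. Dal Lago. (Leftmost-outermost) beta reduction is invariant, indeed. LMCS 12(1), 2016.

[4] B. Accattoli, L. Paolini. Call-by-value solvability, revisited. FLOPS 2012.

[5] J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.

[6] N. Alon, R. Yuster, U. Zwick. Finding and counting given length cycles. Algorithmica 17, 1997.

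[7] S. Alstrup, J. Holm. Improved algorithms for finding level ancestors in dynamic trees. ICALP 2000.

[8] M. Biernacka, W. Charatonik, T. Drab. Strong call by value is reasonable for time. arXiv:2102.05985.

[9] M. Biernacka, W. Charatonik, T. Drab. A simple and efficient implementation of strong call by need by an abstract machine. ICFP 2022. See also arXiv:2603.21949.

[10] K. Bringmann, A. Grønlund, M. Künnemann, K. G. Larsen. The NFA acceptance hypothesis: non-combinatorial and dynamic lower bounds. TheoretiCS, 2024. arXiv:2311.10204.

[11] H. N. Gabow, R. E. Tarjan. A linear-time algorithm for a special case of disjoint set union. JCSS 30(2), 1985.

[12] B. Grégoire, X. Leroy. A compiled implementation of strong reduction. ICFP 2002.

[13] M. Henzinger, S. Krinninger, D. Nanongkai, T. Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. STOC 2015.

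[14] A. Potechin, J. Shallit. Lengths of words accepted by nondeterministic finite automata. IPL 162, 2020.

# Technical Appendix

## Appendix A. Proofs of Section II (External Strategy)

**Proof of Lemma II.2.** (1) Open contexts compose. By mutual induction, plugging an external context into an external context gives an external one, and plugging it into a rigid context gives a rigid one.

(2) A rigid term is never of the form $L\langle v\rangle$. Hence a rigid term is not itself a redex and, by induction on its structure, open steps preserve rigidity.

Write $r=E\langle u_0\rangle$ and $r'=E\langle u_1\rangle$ with $u_0\to_{\mathsf o}u_1$. We claim that $E$ is open or rigid, by induction on $E$.

- The cases $\langle\cdot\rangle$ and $R$ are immediate.
- The case $\lambda x.E'$ is impossible.
- If $E=t'[x\leftarrow R]$, then $t'$ is rigid because $r$ is, so $E$ is rigid.
- If $E=E'[x\leftarrow r'']$, then $E'\langle u_0\rangle$ is rigid. So $E'$ is open or rigid, and then so is $E$.

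If $E$ is open, the step is open and the statement follows from (1). If $E$ is rigid, then $E\langle u_1\rangle$ is rigid by induction on $E$, and the contexts $Eu$ and $u[x\leftarrow E]$ are external. ∎

## Appendix B. Proofs of Section III (A Taste of Skipping)

**Proof of Proposition III.1.** Put $g_0=f$ and $g_i=\lambda x.g_{i-1}(g_{i-1}x)$. Then $u_{n,j}$ reaches $g_jw$ with $j$ multiplicative steps.

Let $r$ be rigid and normal. By induction on $i$, the term $g_ir$ reaches a rigid normal term by open steps, $2^{i+1}-1$ of which are multiplicative. The unsharing of that term is $z$ applied $n2^i$ times to the unsharing of $r$. Indeed, $g_0r$ takes one step, and $g_ir$ takes one step followed by two calls to $g_{i-1}$ on rigid normal arguments.

The final unsharing has a branch with $n2^j$ applications. In an acyclic representation, the applications along a branch come from distinct nodes. ∎

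## Appendix C. Proofs of Sections V and VI (Implementation)

**Proof of Lemma V.1.** We use induction on the run. The invariant holds for $(1,e_0)$, and it is preserved when $p$ is replaced by a descendant.

A refresh at $p$ changes only variables bound inside $t_p$, which are mapped to names. In a round with closure $(s,e')$, the variable $x_s$ is not bound strictly above $s$, so $e'(x_s)$ is a name. It is bound strictly above $s+1$, so the updated environment satisfies the invariant there. ∎

**Proof of Lemma VI.1.** We use induction on the number of instructions executed by the call. We identify a list of entries with the substitution context it denotes. The names bound by a returned list are all created during the call that returns it.

If the head is mapped to a name, the returned frame denotes $[\![p,e]\!]$, which is rigid. Otherwise we show that the loop maintains

$$[\![q,e]\!]\to_{\mathsf o}^*S\langle[\![a]\!]\rangle,$$

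with one $\mathsf m$-step for each round so far. This is an equality when $q=h$.

Consider a round with $a=(s,e')$. Put $u=[\![s+1,e'[x_s\mapsto y]]\!]$, so that $[\![a]\!]=\lambda y.u$, and put $w=[\![\mathrm{arg}(q-1),e]\!]$, with $q$ taken before the decrement. The names bound by $S$ are newer than $e$, so they are not free in $w$. By the induction hypothesis for the argument,

$$
[\![q-1,e]\!]\to_{\mathsf o}^*S\langle\lambda y.u\rangle\,w
\to_{\mathsf o}S\langle u[y\leftarrow w]\rangle
\to_{\mathsf o}^*S\langle u[y\leftarrow S_1\langle[\![a_1]\!]\rangle]\rangle .
$$

The middle step is the $\mathsf m$-step of the round. There are two cases.

- If $a_1$ is a closure, the names bound by $S_1$ are newer than $e'$ and $y$, so they are not free in $u$. One $\mathsf e$-step gives $S\langle S_1\langle[\![s+1,e'[x_s\mapsto a_1]]\!]\rangle\rangle$. We apply the induction hypothesis to the body, in the open context $S\langle S_1\rangle$.
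- If $a_1$ is a frame, the content of the new entry is rigid. We apply the induction hypothesis to $u$, in the open context $S\langle\langle\cdot\rangle[y\leftarrow[\![(S_1,a_1)]\!]]\rangle$.

In both cases we obtain the invariant for the new values of $S$ and $a$.

The term $[\![p,e]\!]$ is $[\![q,e]\!]$ applied to the remaining arguments, which is an open context. So all these steps lift to $[\![p,e]\!]$. If a nested call is pending, we stop the evaluation at the point given by the induction hypothesis for that call.

If the loop ends with $q=p$, we are done. If it ends with $q>p$, then $a$ is a frame. The seed is therefore rigid, and the lifted evaluation ends in the rigid term $[\![F]\!]$. ∎

**Proof of Lemma VI.2.** Say that an object *reaches* $c$ if $c$ can be obtained from it by following components of results, entries, frames, closures, and environments. The links from opened closures to their frames are not followed.

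The environment of $c$ was built before $c$, so $F_c$ does not reach $c$ when it is created. Every procedure builds new objects, and the arguments of its nested calls, only from its own arguments and from the results of its nested calls. It never follows the link of a previously opened closure. By induction, nothing built or passed during `Scan(F_c)` reaches $c$. ∎

*Scanning as a Traversal.* For a frame $F=(p,e,\pi)$ and a proper position $s$, define `Visit(F,s)` as follows.

- If $s$ is active, set $\pi(s):=$ `Eval(s,e)` and call `Finish(π(s))`.
- Otherwise, if $t_s$ is an abstraction, visit $s+1$.
- Otherwise, with $h=\mathrm{head}(s)$, visit $\mathrm{arg}(h-1),\dots,\mathrm{arg}(s)$ in this order. There is nothing to visit if $t_s$ is a variable.

This traversal meets proper positions in increasing order, jumps over $[s,\bar s]$ after an active $s$, and changes the state only at active positions. Hence `Scan(F)` is equivalent to `Visit(F,p)` when there is no seed. With a seed at $q$, it is equivalent to `Finish(π(q))` followed by visits to $\mathrm{arg}(q-1),\dots,\mathrm{arg}(p)$. In both cases the root of $F$ is not patched: without a seed it is inactive, being an abstraction or having a name as its head.

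**Proof of Lemma VI.3.** We prove the statement also for `Visit(F,s)`, with initial term $[\![s,e]\!]$ and final term $\mathrm{out}(F,s)$. The induction is on the instant considered and, for a fixed instant, from the innermost pending call outwards. As before, the evaluation stops inside the pending nested call if there is one.

For normality we use the following fact. If $r$ is rigid and normal and $u$ is normal, then $ru$, $u[y\leftarrow r]$, and $\lambda y.u$ are normal.

*Finish.* The contents of the entries are rigid, and they stay rigid by Lemma II.2(2). The evaluation of one entry lifts to its ES by Lemma II.2(2), and through the outer entries by Lemma II.2(1).

The entries then form an external context around $[\![a]\!]$. If $a$ is a frame, or a closure opened by this call, we use the hypothesis for the nested `Scan`, noting that $[\![F_a]\!]=[\![a]\!]$ for a closure. If $a$ was opened earlier, its scan has returned by Lemma VI.2. The hypothesis for that earlier call gives $[\![a]\!]\to_{\mathsf x}^*\mathrm{out}(a)$. This can only add steps, which is why the statement says "at least".

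*Visit.* There are four cases.

- If $s$ is active, we combine Lemma VI.1 with the hypothesis for `Finish`.
- Suppose that $t_s$ is an inactive variable. If it is mapped to a name, there is nothing to do. If it is mapped to a closure, that closure is opened, and we use Lemma VI.2 and the hypothesis for its scan.
- Suppose that $t_s$ is an abstraction. The name $y=e(x_s)$ was created by the refresh, so it is not free in $[\![e(x)]\!]$ for any other variable $x$. Hence $[\![s,e]\!]=\lambda y.[\![s+1,e]\!]$, and $\lambda y.\langle\cdot\rangle$ is external.
- Suppose that $t_s$ is an inactive application. Then $[\![s,e]\!]=y\,u_1\cdots u_l$ for a name $y$. Each $u_i$ is evaluated in the rigid context $y\,u_1'\cdots u_{i-1}'\langle\cdot\rangle u_{i+1}\cdots u_l$, where $u_1',\dots,u_{i-1}'$ are the normal forms already obtained.

*Scan.* Without a seed, this is a visit. With a seed, $[\![F]\!]=r\,u_1\cdots u_l$ with $r$ rigid. The evaluation of $r$ lifts by repeated use of Lemma II.2(2), and it ends in a rigid term. The arguments are then handled as in the last case above. ∎

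**Proof of Lemma VI.4.** A call position returned by `Next` immediately starts a round. A use position returned by `Next` immediately opens a closure that lies in the range of an environment. Only rounds put closures into environments, one at most per round, and a closure is opened once. So at most $2j+1$ queries have succeeded, allowing for one that has not yet had its effect.

`Eval` is called once initially, once per successful query, and at most twice per round. Each call creates at most one closure and one frame, and each closure gives rise to at most one more frame. So there are $O(1+j)$ frames, refreshes, and patches. There are at most $j$ updates and $j$ entries.

Lists are moved and never copied, and frames never enter environments. Hence each entry, and each frame created by `Eval`, belongs to at most one stored result. It follows that `Finish` is called at most once per entry or patch, besides the initial call, and that each frame is scanned at most once. Each scan makes at most one unsuccessful query. ∎

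**Proof of Theorem VI.5.** If the run halts, Lemmas VI.1 and VI.3 give

$$t=[\![1,e_0]\!]\to_{\mathsf o}^*[\![\rho_0]\!]\to_{\mathsf x}^*\mathrm{out}(\rho_0).$$

The last term is normal, and the evaluation has at least $b$ multiplicative steps. We conclude by Proposition II.1.

If the run does not halt, it starts infinitely many rounds by Lemma VI.4. The same two lemmas then give evaluations from $t$ with arbitrarily many $\mathsf m$-steps, so $t$ does not normalize. ∎

**Proof of Proposition VI.6.** The terms $w_i$ are closed, so the environment in which they are evaluated plays no role. Evaluating $w_{i+1}$ takes one round. It maps $x$ to a closure $c$ for $\lambda z.w_i$ and returns a closure for $\lambda y.yxx$.

The scan of the latter finds the first $x$ and opens $c$. The scan of $c$ evaluates and finishes $w_i$, once. The second $x$ is then inactive. Thus $w_{i+1}$ takes one round more than $w_i$, and in the same way $w_1$ takes one round. ∎

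## Appendix D. Proofs of Section VII (Complexity)

In both implementations we precompute $\bar p$, $\mathrm{arg}(p)$, and $\mathrm{head}(p)$ in time $O(n)$. Lists of entries are linked from the outermost entry inwards and have pointers to both ends, so concatenation takes constant time.

**Proof of Theorem VII.2.** Let $d=\lceil\sqrt n\rceil$, and cut $[1,n]$ into at most $d$ blocks of at most $d$ consecutive positions. By Lemma VI.4, it suffices to implement updates, refreshes, queries, and patches in amortized time $O(d)$, after $O(n)$ preprocessing.

For each variable $x$, one pass over the code computes two lists without repetitions:

- $C(x)$, the blocks containing a proper application with head $x$;
- $U(x)$, the blocks containing a proper occurrence of $x$.

*Look-ups.* Free variables of $t$ are always mapped to themselves, and bound variables are indexed by the position of their binder. Each refresh gets a new integer *stamp* $\tau$, and the name it gives to $x$ is the pair $(x,\tau)$. The stamp $0$ stands for $e_0$.

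An environment has a top array with one cell per block. A cell holds either a stamp, valid for the whole block, or a pointer to an array of $d$ stamps, names, or closures. A look-up takes constant time, and so does testing whether a given position is active.

An update copies the top array and one lower array, expanding a stamp into an array if needed. A refresh assigns one stamp to the interval $[p,\bar p]$. It copies the top array and at most two lower arrays. Both take time $O(d)$.

*Calls.* Each environment $e$ has a bit $\mathrm{call}_e[B]$ for each block $B$, which tells whether $B$ contains an active call position. For $e_0$, it records the proper applications headed by an abstraction.

Every operation copies these bits. An update mapping $x$ to a closure also sets those of $C(x)$. By Lemma V.1, no bit ever has to be cleared.

*Uses.* We keep one global tree as in Proposition VII.1(1). Each environment $e$ has a pointer $\mathrm{use}_e[B]$ into that tree for each block $B$. For $e_0$, all of them point to the root.

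Every operation copies these pointers. Suppose that an update $e'=e[x\mapsto c]$ is made with $c$ an unopened closure. For each $B\in U(x)$, we add a marked leaf below $\mathrm{use}_e[B]$, let $\mathrm{use}_{e'}[B]$ point to it, and register the leaf with $c$. When $c$ is opened, we unmark all the nodes registered with it. Each node is unmarked at most once, and we charge this to its creation.

By induction and Lemma V.1, the marked non-root ancestors of $\mathrm{use}_e[B]$, itself included, correspond to the variables that have a proper occurrence in $B$ and are mapped by $e$ to currently unopened closures. So $B$ contains an active use position exactly when the nearest marked ancestor of $\mathrm{use}_e[B]$ is not the root.

*Queries.* To answer `Next(e,i,j)`, first test the positions from $i$ to the end of its block. If none is active, test the following blocks, with one bit and one tree operation each. Then search the first block that contains an active position. Discard the answer if it exceeds $j$.

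This takes time $O(d)$ plus $O(d)$ tree operations. The whole run therefore makes $O((1+b)d)$ tree operations, which take time $O((1+b)d)$.

*Patches.* A frame stores its patches in a two-level array whose lower arrays are allocated on demand. Creating a frame or a patch takes time $O(d)$, and reading a patch takes constant time.

The total time is $O(n+(1+b)d)=O(n+b\sqrt n)$.

*Navigation.* A node is described either by a pair $(F,s)$, or by an entry together with the second component of its result. Its label and children are read from the equations for $\mathrm{out}$.

A child may be an indirection, that is, a patched position, a variable mapped to a closure, or a result with an empty list. An indirection leads in $O(1)$ moves to an entry or to the root of a frame. The root of a frame is a node, because it is never patched and is never a variable mapped to a closure. So every move takes constant time. ∎

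**Proof of Theorem VII.3.** We replace the loop of `Scan` by the equivalent traversal `Visit` of Appendix C. At a position $s$, the traversal and `Eval` only look up variables that are free in $t$ or bound strictly above $s$.

We can thus represent the environment at $s$ by a node of a global tree, whose depth is the number of abstractions strictly above $s$. Its ancestor at depth $i$ holds the value of the $i$-th enclosing binder, counted from the root. The operations are implemented as follows.

- An update adds a leaf.
- A refresh is delayed: when `Visit` enters an abstraction, it adds a leaf holding a new name.
- A look-up asks for the ancestor at a precomputed depth.

All of them take amortized constant time by Proposition VII.1(2).

`Visit` writes the nodes of the result graph as it goes. At a variable mapped to a closure $c$, it writes a pointer to the root of $F_c$. It spends constant time on each position that it crosses, and each such position is a node or the child of a node. All other work is $O(n+b)$ by Lemma VI.4. ∎

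## Appendix E. Proofs of Section VIII (Automata)

**Proof of Theorem VIII.1.** The size and construction time are clear from the definition. For $h=\ell,\dots,1$, define closed values by

$$
c_{\ell,i}=B_i,\qquad
c_{h-1,i}=A_{\sigma_h,i}\{x_1\leftarrow c_{h,1},\dots,x_V\leftarrow c_{h,V}\}.
$$

Put also $K_h=\lambda x_1\dots\lambda x_V.\,K_{h-1}A_{\sigma_h,1}\cdots A_{\sigma_h,V}$.

A step $(\lambda x.u)v\to u\{x\leftarrow v\}$ in an open context is one open $\mathsf m$-step followed by one open $\mathsf e$-step. We count steps of this form.

- Two steps substitute $T_0$ and $T_1$.
- For each $h$, one step turns $T_{\sigma_h}K_{h-1}$ into $K_h$.
- For each $h\ge1$, the term $K_h\,c_{h,1}\cdots c_{h,V}$ reaches $K_{h-1}\,c_{h-1,1}\cdots c_{h-1,V}$ in $V$ steps.
- The term $K_0\,c_{0,1}\cdots c_{0,V}$ reaches $c_{0,1}$ in $V$ steps.

So $t$ reaches $c_{0,1}$ with $2+\ell+(\ell+1)V$ multiplicative steps.

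We claim that $c_{h,i}=E\langle\Omega\rangle$ for some external context $E$ if the automaton accepts $\sigma_{h+1}\cdots\sigma_\ell$ from state $i$, and that $c_{h,i}$ is normal otherwise. For $h=\ell$ this is the definition of $B_i$. For the step from $h$ to $h-1$, note that

$$c_{h-1,i}=\lambda w.\,w\,c_{h,j_1}\cdots c_{h,j_l},$$

where $j_1,\dots,j_l$ are the successors of $i$ on $\sigma_h$. This term is normal if all its arguments are, and each argument sits in an external context. The claim follows by downward induction.

Since $\Omega$ has an infinite open evaluation, the theorem follows from Proposition II.1. ∎

**Proof of Corollary VIII.2.** Build $t$ and run the evaluator for the time allowed by its bound, computed with $m=2+\ell+(\ell+1)V$. By Theorem VIII.1, it halts within that time exactly when the word is rejected.

For (1), both $|t|$ and $m$ are $O(V^2)$.

For (2), take $\beta=2\mu-1\in(0,2]$. On dense automata, $|t|=\Theta(V^2)$ and $m=\Theta(V^{1+\beta})=\Theta(|t|^\mu)$. Hence $m\sqrt{|t|}=\Theta(V^2\ell)$. The time $O(V^2+\ell)$ spent building $t$ is polynomially smaller than this. ∎

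**Proof of Theorem VIII.3.** We first make activity independent of time, and then speed up the queries.

*A Variant of the Machine.* Call a closure $c$ *dirty* if $[\![c]\!]$ is not normal. Redefine the use case: a proper variable is active when it is mapped to a dirty closure, opened or not.

A closure $(s,e)$ is dirty exactly when $[s,\bar s]$ contains an active position. Indeed, a redex of $[\![s,e]\!]$ either has as its function an abstraction of $t_s$ or a substituted value, or lies inside a substituted value. These cases give an active call or an active use. Conversely, each active position gives a redex. So one query decides dirtiness when a closure is created.

Call *repeat* a successful query returning a use of an already opened closure. Lemmas V.1, VI.1, and VI.2 are unchanged. Lemma VI.3 still holds if we set $\mathrm{out}(c)=[\![c]\!]$ for closures that are not dirty.

In the evaluation built by that lemma, each repeat inserts the normalization of a λ-term that is not normal. This adds at least one $\mathsf m$-step to those of the rounds. Lemma VI.4 holds with $j$ counting rounds and repeats together. The proof of Theorem VI.5 then shows that the variant is an evaluator, and that it makes $O(1+m)$ operations on normalizing terms.

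*Colours.* Give each proper application the colour *static* if its head is an abstraction, and the colour $(\mathrm{call},x)$ if its head is $x$. Give each proper occurrence of $x$ the colour $(\mathrm{use},x)$. For each colour, store the sorted array of its positions.

Environments form a growing tree, each being a child of the one from which it is derived. The root switches on the static colour, and every other node switches on at most two colours. By Lemma V.1, no colour is ever switched off. A query asks for the first position of an interval whose colour is on.

We store the values of environments in persistent segment trees with interval assignment. Look-ups, updates, and refreshes then take time $O(\log n)$. Since no output is required, we store no patches other than seeds.

*Checkpoints.* Let $D=\lceil n^\gamma\rceil$ and $N=\lceil n/D\rceil$, and cut the code into $N$ blocks of at most $D$ positions. Some environments are *checkpoints*, the root being one. A checkpoint stores which blocks contain an active position and, for each block, the next such block.

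When a new environment is at distance $2D$ from its nearest checkpoint ancestor, its ancestor at distance $D$ becomes a checkpoint. Detecting this takes time $O(D)$. The $D$ nodes on the path below the new checkpoint were at distance more than $D$ from their nearest checkpoint ancestor, and are now at distance at most $D$. This happens to a node at most once, so there are $O(1+m/D)$ checkpoints.

To answer a query, walk up to the nearest checkpoint. Search by bisection in each of the $O(D)$ colours switched on along the way. For the colours that are on at the checkpoint, inspect the starting block and the next block containing an active position. The least position found is the answer, unless it lies beyond the interval. This takes time $O(D\log n)$.

*Building a Checkpoint.* The root is built directly in time $O(n)$. Any other checkpoint has a checkpoint at distance $D$ above it. We copy the data of the latter and add the blocks of the $O(D)$ colours switched on in between.

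Call a colour *heavy* if it has more than $D$ positions. The other colours are added directly, in total time $O(D^2)$. There are at most $N$ heavy colours. They are added all at once, by multiplying the $N\times N$ incidence matrix of blocks and heavy colours by one Boolean vector. We use the OMv algorithm for these products, and restart it after every $N$ vectors.

*Total Time.* The choice of $\gamma$ gives $N\le N^{2-\varepsilon}=O(D^2)$, and therefore $N^{3-\varepsilon}=O(nD)$. The products, including the construction of the matrix, take time

$$O\Big(N^{3-\varepsilon}\Big(1+\frac{m}{DN}\Big)\Big)=O(nD+mD).$$

The rest of the work on checkpoints takes time $O((1+m/D)(D^2+N))=O(nD+mD)$. The remaining operations take time $O((1+m)D\log n)$. The sum is $O((n+m)\,n^\gamma\log n)$. ∎
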